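# An energy proof of the Arezzo–Spotti gluing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arezzo and Spotti proved that a conically singular constant scalar curvature Kähler (cscK) variety with discrete automorphism group can be desingularized by gluing in asymptotically conical Calabi–Yau resolutions. We give a short proof of the full theorem. The linear theory reduces to one first-order estimate for vector fields, which follows from Bochner's formula and the one-variable Hardy inequality. The equation is then solved in an ordinary Sobolev space on a closed manifold.

## 1. Introduction

### The theorem

A *Calabi–Yau cone* is a normal $n$-dimensional variety $Y$ with a vertex $o$ and a Kähler cone metric $\omega_Y=i\partial\bar\partial r^2$ on $Y\setminus\{o\}$, with smooth compact link, such that $\omega_Y^n=|\Omega|^{2/m}$ for a generator $\Omega$ of some multiple $mK_Y$. In particular $\omega_Y$ is Ricci-flat. If $\hat Y\to Y$ is a crepant resolution, then $\Omega$ pulls back to a generator of $mK_{\hat Y}$. Hence

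$$\omega_Y^n\ \text{ extends to a smooth positive volume form on }\hat Y. \tag{1}$$

Let $X$ be a compact connected normal variety of dimension $n$ with isolated singular points $p_1,\dots,p_l$. Let $\omega$ be a Kähler metric on $X^{\rm reg}$ with constant scalar curvature $s$. As in [AS], we assume the following at each $p_i$, with norms and derivatives taken in the cone metric.

**(H1)** A neighbourhood of $p_i$ is biholomorphic to a neighbourhood of the vertex in a Calabi–Yau cone $Y_i$. There $\omega=\omega_{Y_i}+i\partial\bar\partial f_i$, where $|\nabla^jf_i|=O(r^{2+\mu_i-j})$ for some $\mu_i>0$ and all $j\ge0$.

**(H2)** There is a crepant resolution $\hat Y_i\to Y_i$, biholomorphic away from the vertex, carrying a Ricci-flat Kähler metric $\eta_i$. For large $r$ we have $\eta_i=\omega_{Y_i}+i\partial\bar\partial h_i$, where $|\nabla^jh_i|=O(r^{2-2n-j})$ for all $j\ge0$.

Let $\hat X\to X$ be the crepant resolution given by $\hat Y_i\to Y_i$ near each $p_i$.

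**Theorem** ([AS, Theorem 1.1]). *Suppose that $n\ge3$ and $\operatorname{Aut}(X)$ is discrete. For every sufficiently small $\lambda>0$, the manifold $\hat X$ carries a smooth cscK metric $\hat\omega_\lambda$ with scalar curvature*

$$s\cdot\operatorname{Vol}(X,\omega)/\operatorname{Vol}(\hat X,\hat\omega_\lambda).$$

*This is positive, zero or negative according as $s$ is. As $\lambda\to0$, the spaces $(\hat X,\hat\omega_\lambda)$ converge to $(X,\omega)$ in the Gromov–Hausdorff topology.*

### Previous work

Isolated orbifold singularities were treated by Arezzo and Pacard [AP], and conical Calabi–Yau threefolds by Chan [Ch]. The proof in [AS] follows Székelyhidi's simplification [Sz1] of [AP], and is the simplest earlier proof of the full theorem that I know. It finds the relevant indicial roots of $\Delta^2$ on the cone. It then applies Fredholm theory in weighted Hölder spaces on the noncompact manifolds $X^{\rm reg}$ and $\hat Y_i$, determines the kernels and cokernels, and patches the inverses with logarithmic cutoffs.

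Related gluing arguments also rely on linear analysis on noncompact models. Examples are those of Biquard and Rollin [BR] for cscK surfaces, Donaldson [D] for Kummer surfaces, and Benabida [Be], who refines [AS] in the Ricci-flat case.

There is also a variational route. Boucksom, Jonsson and Trusiani [BJT] show that coercivity of the Mabuchi energy passes to a class of resolutions that includes the crepant ones. See also [Sz2] for Kähler–Einstein $X$. This route takes coercivity on $X$ as its input and uses the Chen–Cheng existence theorem [CC].

### What is new

The contribution of this paper is the proof. It rests on two observations.

1. Since the models $\hat Y_i$ are Ricci-flat, Hardy's inequality absorbs the curvature term in Bochner's formula on the whole degenerating region. This gives a uniform estimate for $\bar\partial$ on vector fields (Proposition 4).
2. After multiplication by the volume form, the cscK equation has divergence form, with nonlinear terms that are pointwise functions of $i\partial\bar\partial u$. The decay in (H2) makes the gluing error so small in $L^2$ that the energy estimate suffices to solve the equation.

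As a result, the proof needs no indicial roots, no spectral information about the link, no weighted Hölder spaces, no Fredholm theory on noncompact manifolds and no parametrix. No equation is solved on $X^{\rm reg}$, $Y_i$ or $\hat Y_i$, and no result of [AS] is used.

The approximate metric is the usual one, as in [AS]. Combining a global $L^2$ estimate with local estimates at the smallest scale is an idea from Joyce's $G_2$ construction [J]. Uniform Sobolev multiplication is used as in [D]. For another use of Hardy's inequality to obtain spectral gaps on conical spaces, see [St].

### Conventions and standard facts

We write $\Delta=\operatorname{tr}i\partial\bar\partial$ and $S=\operatorname{tr}\operatorname{Ric}$. Functions are integrated against the top power of the Kähler form in use, and $\|\cdot\|$ is the $L^2$ norm. Constants $C$ do not depend on $\lambda$, which is always taken sufficiently small.

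Besides textbook analysis on compact manifolds, we use the following facts.

**(F1)** On a compact complex space, every derivation of the structure sheaf generates a one-parameter group of automorphisms [K]. By normality, a holomorphic vector field on $X^{\rm reg}$ defines such a derivation. It therefore vanishes if $\operatorname{Aut}(X)$ is discrete.

**(F2)** On a closed Kähler manifold, write $\nabla=\nabla'+\bar\partial$ on $(1,0)$ vector fields. Bochner's formula states that

$$\|\nabla'V\|^2=\|\bar\partial V\|^2+\int\operatorname{Ric}(V,\bar V).$$

If $V=\nabla^{1,0}v$ for a real function $v$, we put $\mathcal Dv=\bar\partial V$. In that case $|V|=|\partial v|$ and $\|\nabla'V\|=\|i\partial\bar\partial v\|=\|\Delta v\|$.

## 2. The glued metric

Local constructions are carried out at every $p_i$, and we drop the index $i$. Let $\sigma_\lambda$ be the dilation $r\mapsto r/\lambda$ of $Y$. The first lemma serves only to put all the metrics on the same complex manifold $\hat X$.

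**Lemma 1.** *The dilations lift to automorphisms of $\hat Y$.*

*Proof.* For small $t>0$, let $\psi_t$ be a smooth convex nondecreasing function of $r^2$ that is constant for $r\le t$ and equals $r^2$ for $r\ge2t$. It is smooth and plurisubharmonic on $\hat Y$, so

$$\int_{2t\le r\le1}\eta\wedge\omega_Y^{n-1}\le\int_{r\le1}\eta\wedge(i\partial\bar\partial\psi_t)^{n-1}.$$

By Stokes' theorem the right side does not depend on $t$. Thus $\eta\wedge\omega_Y^{n-1}$ is integrable on $\{0<r\le1\}$.

On this set the holomorphic field $\xi=(r\partial_r)^{1,0}$ is bounded with respect to $\omega_Y$. By (1),

$$|\xi|_\eta^2\,\eta^n\le C(\operatorname{tr}_{\omega_Y}\eta)\,\omega_Y^n=Cn\,\eta\wedge\omega_Y^{n-1}.$$

Square-integrable holomorphic functions extend across analytic subsets, so $\xi$ extends to $\hat Y$. The flow of $r\partial_r$ is complete on $\{r>0\}$. It therefore preserves the compact exceptional set and is complete on $\hat Y$. ∎

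After rescaling $\omega$ and dilating the charts, we may assume that the charts in (H1) are disjoint and contain $\{r\le1\}$. On $X$ and $\hat X$, set $r=1$ outside the regions $\{r<1\}$. Put

$$\mu=\min(2,\mu_1,\dots,\mu_l),\qquad \varepsilon=\lambda^{2n/(2n+\mu)},\qquad \rho=\max(r,\lambda).$$

Then $(\lambda/\varepsilon)^{2n}=\varepsilon^\mu$, so $\lambda\ll\varepsilon\ll1$.

Let $\chi$ be a fixed smooth cutoff function of $r/\varepsilon$, equal to $0$ for $r\le\varepsilon$ and to $1$ for $r\ge2\varepsilon$. On $\hat X$ define

$$\omega_\lambda=\begin{cases}\lambda^2\sigma_\lambda^*\eta,& r\le\varepsilon,\\ \omega_Y+i\partial\bar\partial\big(\chi f+(1-\chi)\lambda^2h\circ\sigma_\lambda\big),&\varepsilon\le r\le2\varepsilon,\\ \omega,& r\ge2\varepsilon.\end{cases}$$

For $r\ge\varepsilon$ we have $|\nabla^j(\lambda^2h\circ\sigma_\lambda)|\le C_j(\lambda/r)^{2n}r^{2-j}\le C_jr^{2+\mu-j}$. Hence

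$$|\nabla^j(\omega_\lambda-\omega_Y)|\le C_jr^{\mu-j}\quad\text{on }\{\varepsilon\le r<1\}, \tag{2}$$

and $\omega_\lambda$ is Kähler for small $\lambda$.

By (H1), (H2) and (2), the metric $\omega_\lambda$ is uniformly equivalent to $\omega_Y$ on $\{\lambda\le r<1\}$, with $j$-th derivatives $O(r^{-j})$. On $\{r\le2\lambda\}$ it is a rescaled copy of a fixed compact domain in $(\hat Y,\eta)$. It follows that $\{r\le2\varepsilon\}$ has volume $O(\varepsilon^{2n})$ and that each of its $l$ components has diameter $O(\varepsilon)$. It also follows that

$$\lambda^{-2}\omega_\lambda\ \text{ has uniformly bounded geometry.} \tag{3}$$

This means that the injectivity radius is bounded below, and the curvature and each of its derivatives are bounded, independently of $\lambda$.

Since $\eta$ and $\omega_Y$ are Ricci-flat and $\mu\le2$, estimate (2) gives the following bounds on all of $\hat X$, measured with $\omega_\lambda$:

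$$|\operatorname{Ric}(\omega_\lambda)|\le C\rho^{\mu-2},\qquad |\nabla^j(S(\omega_\lambda)-s)|\le C_j\,\varepsilon^{\mu-2-j}\,\mathbf 1_{\{r\le2\varepsilon\}}. \tag{4}$$

**Lemma 2.** *The average of $S(\omega_\lambda)$ is $s_\lambda=s\operatorname{Vol}(X,\omega)/\operatorname{Vol}(\hat X,\omega_\lambda)$. In particular, $|s_\lambda-s|\le C\varepsilon^{2n}$.*

*Proof.* On $\{r<1\}\subset\hat X$ we have $\operatorname{Ric}(\omega_\lambda)=-i\partial\bar\partial\log(\omega_\lambda^n/\omega_Y^n)$, and the logarithm is smooth by (1). Stokes' theorem turns $\int_{r\le1/2}\operatorname{Ric}(\omega_\lambda)\wedge\omega_\lambda^{n-1}$ into an integral over $\{r=1/2\}$. Since $\omega_\lambda=\omega$ on $\{r\ge 1/4\}$, the total scalar curvature $\int_{\hat X}S(\omega_\lambda)\,\omega_\lambda^n$ does not depend on $\lambda$. By (4), its limit as $\lambda\to0$ is $s\int_X\omega^n$. Finally, the two volumes differ by $O(\varepsilon^{2n})$. ∎

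## 3. The main estimate

In this section the metric is $\omega_\lambda$. Let $K=\{r\ge1/2\}$. This is a fixed compact domain on which $\omega_\lambda=\omega$. It is connected, being a retract of $X^{\rm reg}$.

**Lemma 3** (Hardy's inequality). *For $p\in\{1,2\}$ and every real Lipschitz function $w$ on $\hat X$,*

$$\|\rho^{-p}w\|\le C\big(\|\rho^{1-p}\nabla w\|+\|w\|_{L^2(K)}\big).$$

*Proof.* Using a fixed cutoff equal to $1$ on $\{r\le1/2\}$, we may assume that $w$ is supported in $\{r<1\}$. Put $q=2n-2p$, which is positive because $n\ge3$. Along each ray of the cone,

$$q\int_\lambda^1w^2r^{q-1}dr=-\lambda^qw(\lambda)^2-2\int_\lambda^1ww'r^q\,dr\le2\Big(\int_\lambda^1w^2r^{q-1}dr\Big)^{1/2}\Big(\int_\lambda^1(w')^2r^{q+1}dr\Big)^{1/2}.$$

Thus $\int_\lambda^1w^2r^{q-1}dr\le4q^{-2}\int_\lambda^1(w')^2r^{q+1}dr$. Integrating over the link and using the equivalence of $\omega_\lambda$ and $\omega_Y$, we get

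$$\int_{r\ge\lambda}\rho^{-2p}w^2\le C\|\rho^{1-p}\nabla w\|^2.$$

For the remaining region, rescale the Poincaré inequality of the fixed connected domain $\{r\le2\}\subset(\hat Y,\eta)$. This gives

$$\int_{r\le2\lambda}w^2\le C\lambda^2\int_{r\le2\lambda}|\nabla w|^2+C\int_{\lambda\le r\le2\lambda}w^2.$$

Multiply by $\lambda^{-2p}$ and bound the last term by the previous inequality. ∎

**Proposition 4.** *There is a constant $C$ such that, for all small $\lambda$, every smooth $(1,0)$ vector field $V$ on $\hat X$ satisfies*

$$\|\nabla V\|^2+\|\rho^{-1}V\|^2\le C\|\bar\partial V\|^2.$$

*Proof.* Call the left side $N(V)$. Apply Lemma 3 with $p=1$ to $w=|V|$, and then use (F2) and (4):

$$N(V)\le C\|\nabla V\|^2+C\int_K|V|^2\le C_0\|\bar\partial V\|^2+C_0\int\rho^{\mu}\,|\rho^{-1}V|^2.$$

Fix $r_0\in(0,1/2)$ with $C_0r_0^\mu\le1/2$. For $\lambda<r_0$, the region $\{r\le r_0\}$ contributes at most $N(V)/2$ to the last term. Therefore

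$$N(V)\le C\|\bar\partial V\|^2+C\int_{r\ge r_0}|V|^2. \tag{5}$$

Suppose the proposition is false. Then there are $\lambda_j\to0$ and fields $V_j$ with $N(V_j)=1$ and $\|\bar\partial V_j\|\to0$. On any compact subset of $X^{\rm reg}$ we have $\omega_{\lambda_j}=\omega$ for large $j$, and the $V_j$ are bounded in $H^1$ there. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}(X^{\rm reg})$ to a field $V$. It satisfies $\bar\partial V=0$ weakly, so it is holomorphic. It is nonzero by (5). This contradicts (F1). ∎

Let $v$ be a real function, and let $v_K$ be its average over $K$. Apply Proposition 4 to $\nabla^{1,0}v$. Then apply Lemma 3 with $p=2$ to $v-v_K$, together with the Poincaré inequality on $K$. We obtain

$$\|i\partial\bar\partial v\|+\|\rho^{-1}\partial v\|+\|\rho^{-2}(v-v_K)\|\le C\|\mathcal Dv\|. \tag{6}$$

By density this holds for all $v\in H^2$.

## 4. Solving the equation

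### Rescaling

From now on all norms and operators refer to the metric $\theta=\lambda^{-2}\omega_\lambda$. Put

$$\tau=\rho/\lambda\in[1,\lambda^{-1}],\qquad \bar s=\lambda^2s_\lambda,\qquad E=S(\theta)-\bar s.$$

Then $\int E=0$. All four terms in (6) scale in the same way, so (6) holds for $\theta$ with $\tau$ in place of $\rho$.

Let $\|T\|_j^2=\sum_{i\le j}\|\nabla^iT\|^2$ be the ordinary $H^j$ norm, and fix $k=n+3$. By (3), we can cover $\hat X$ by normal coordinate balls of a fixed radius whose doubles have bounded overlap, and on which the metric is uniformly controlled with all derivatives. The Euclidean Sobolev inequalities on these balls give, for tensors $T$ and $T'$,

$$\sup|T|\le C\|T\|_k,\qquad\|T\otimes T'\|_k\le C\|T\|_k\|T'\|_k. \tag{7}$$

For the second inequality, square the local estimates, sum, and use $\sum x_iy_i\le\sum x_i\sum y_i$ for $x_i,y_i\ge0$. Interior elliptic estimates can be squared and summed in the same way, again with uniform constants.

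By (4) and Lemma 2,

$$|\operatorname{Ric}|+|\bar s|\le C\tau^{-2},\qquad|E|\le C\varepsilon^\mu\tau^{-2},\qquad\|\tau^2E\|+\|E\|_k\le C\varepsilon^{\mu/2}. \tag{8}$$

To check the last bound, note that before rescaling the $L^2$ norm of $\rho^{2+j}\nabla^j(S(\omega_\lambda)-s_\lambda)$ is $O(\varepsilon^{n+\mu}+\varepsilon^{2n})=O(\varepsilon^{n+\mu})$. Hence

$$\|\tau^{2+j}\nabla^jE\|\le C_j\lambda^{-n}\varepsilon^{n+\mu}=C_j\varepsilon^{\mu/2},$$

and the bound follows because $\tau\ge1$.

### The equation in divergence form

Let $\beta=i\partial\bar\partial u$ be small and put $F(\beta)=\log\big((\theta+\beta)^n/\theta^n\big)$. Then $\operatorname{Ric}(\theta+\beta)=\operatorname{Ric}-i\partial\bar\partial F(\beta)$. Since $\theta+\beta$ is closed,

$$\big(S(\theta+\beta)-\bar s\big)(\theta+\beta)^n=\Big[n\operatorname{Ric}\wedge(\theta+\beta)^{n-1}-\bar s(\theta+\beta)^n\Big]-i\partial\bar\partial\Big[nF(\beta)(\theta+\beta)^{n-1}\Big].$$

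We expand both brackets in $\beta$, using the identity

$$n(n-1)\,\alpha\wedge\beta\wedge\theta^{n-2}=\big(\operatorname{tr}\alpha\operatorname{tr}\beta-\langle\alpha,\beta\rangle\big)\theta^n$$

for real $(1,1)$-forms. With $P=\operatorname{Ric}-E\theta$, the two brackets are

$$\big(E-\langle P,\beta\rangle+A(\beta)\big)\theta^n\qquad\text{and}\qquad n(\operatorname{tr}\beta)\,\theta^{n-1}-B(\beta),$$

where $A$ and $B$ collect the terms of degree at least two in $\beta$. The form $A(\beta)\theta^n$ is the product of $\beta$ with a closed form, so $\int A(\beta)=0$.

For a real $(n-1,n-1)$-form $b$, write $\delta b=i\partial\bar\partial b/\theta^n$. The equation $S(\theta+\beta)=\bar s$ becomes

$$Lu=E+A(\beta)+\delta B(\beta),\qquad\text{where }\ Lu=\Delta^2u+\langle P,i\partial\bar\partial u\rangle. \tag{9}$$

We measure a right-hand side $a+\delta b$ by

$$M(a,b)=\|\tau^2a\|+\|a\|_k+\|b\|_k.$$

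**Lemma 5.** *If $a,b\in H^k$ and $\int a=0$, then $Lu=a+\delta b$ has a unique solution $u\in H^{k+2}/\mathbb R$. It satisfies $\|i\partial\bar\partial u\|_k\le CM(a,b)$.*

*Proof.* Since $dE=dS(\theta)$, the contracted Bianchi identity says that $P$ is divergence-free. So $L$ is formally self-adjoint. With $V=\nabla^{1,0}u$, integration by parts and (F2) give

$$\int uLu=\|\Delta u\|^2-\int\operatorname{Ric}(V,\bar V)+\int E|V|^2=\|\mathcal Du\|^2+\int E|\partial u|^2\ge\tfrac12\|\mathcal Du\|^2. \tag{10}$$

The last step uses $|E|\le C\varepsilon^\mu\tau^{-2}$ and (6). By (6) again, the kernel of $L$ consists of the constants. Existence and uniqueness now follow from the Fredholm alternative on the closed manifold $\hat X$.

Let $u$ be the solution and put $\beta=i\partial\bar\partial u$. By (10) and (6),

$$\tfrac12\|\mathcal Du\|^2\le\int(u-u_K)\,a+\int\beta\wedge b\le C\big(\|\tau^2a\|+\|b\|\big)\|\mathcal Du\|.$$

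Hence $\|\beta\|\le C\|\mathcal Du\|\le CM(a,b)$.

Extend $\Delta$ to forms as minus the $\bar\partial$-Laplacian, which commutes with $\partial$ and $\bar\partial$. Applying $i\partial\bar\partial$ to the equation gives

$$\Delta^2\beta+i\partial\bar\partial\langle P,\beta\rangle=i\partial\bar\partial(a+\delta b).$$

This is an elliptic system for $\beta$ with principal part $\Delta^2$, and its coefficients are uniformly controlled by (3). The interior estimates on our balls therefore give

$$\|\beta\|_k\le C\big(\|i\partial\bar\partial(a+\delta b)\|_{k-4}+\|\beta\|\big)\le CM(a,b).\qquad∎$$

### Proof of the theorem

*Existence.* The function $A(\beta)$ is a polynomial in $\beta$. Its coefficients are $O(\tau^{-2})$ by (8), and are bounded in $C^k$ by (3). The form $B(\beta)$ is a universal convergent power series in $\beta$ with parallel coefficients, because

$$F(\beta)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\operatorname{tr}\big((\theta^{-1}\beta)^j\big).$$

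Neither $A$ nor $B$ has a constant or linear term. By (7), there is therefore a $t_0>0$, independent of $\lambda$, such that

$$M\big(A(\beta)-A(\beta'),\,B(\beta)-B(\beta')\big)\le Ct\,\|\beta-\beta'\|_k\quad\text{if }\ \|\beta\|_k,\|\beta'\|_k\le t\le t_0. \tag{11}$$

Give $H^{k+2}/\mathbb R$ the norm $\|i\partial\bar\partial u\|_k$, which is complete by the ellipticity of $\Delta$. Consider the map

$$\Phi(u)=L^{-1}\big(E+A(i\partial\bar\partial u)+\delta B(i\partial\bar\partial u)\big).$$

By Lemma 5 and (8), $\Phi(0)$ has norm at most $C_1\varepsilon^{\mu/2}$. By Lemma 5 and (11), $\Phi$ has Lipschitz constant at most $C_2t$ on the closed ball of radius $t\le t_0$ about $0$.

Take $t=2C_1\varepsilon^{\mu/2}$. For small $\lambda$ we have $t\le t_0$ and $C_2t\le1/2$, so $\Phi$ is a contraction of this ball into itself. Its fixed point $u$ solves (9), and $\sup|i\partial\bar\partial u|\le C\varepsilon^{\mu/2}$ by (7).

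Thus $\theta+i\partial\bar\partial u$ is positive and has scalar curvature $\bar s$. Since $u\in H^{n+5}\subset C^{4,1/2}$ and the equation is elliptic, $u$ is smooth. So

$$\hat\omega_\lambda=\lambda^2(\theta+i\partial\bar\partial u)\in[\omega_\lambda]$$

is a smooth cscK metric on $\hat X$, and

$$(1-C\varepsilon^{\mu/2})\,\omega_\lambda\le\hat\omega_\lambda\le(1+C\varepsilon^{\mu/2})\,\omega_\lambda. \tag{12}$$

*Scalar curvature.* The metric $\hat\omega_\lambda$ has scalar curvature $s_\lambda$ and the same volume as $\omega_\lambda$. Lemma 2 gives the stated formula.

*Convergence.* The spaces $(X,\omega)$ and $(\hat X,\omega_\lambda)$ agree outside the $l$ components of $\{r\le2\varepsilon\}$. In both spaces these components have diameter $O(\varepsilon)$. Collapsing each component to a point changes distances by $O(\varepsilon)$ and produces the same metric space from both. Their Gromov–Hausdorff distance is therefore $O(\varepsilon)$, and in particular the diameters of $(\hat X,\omega_\lambda)$ are bounded. By (12), passing from $\omega_\lambda$ to $\hat\omega_\lambda$ changes distances by $O(\varepsilon^{\mu/2})$. Hence $(\hat X,\hat\omega_\lambda)\to(X,\omega)$ as $\lambda\to0$. ∎

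**Remark.** The same proof covers $n=2$, where the singularities are quotient singularities, as in [AP]. The assumption $n\ge3$ was used only for $p=2$ in Lemma 3. If $n=2$, use instead

$$\int_\lambda^1w^2\,\frac{dr}r\le|\log\lambda|^2\int_\lambda^1(w')^2\,r\,dr\qquad\text{when }w(1)=0,$$

which is the Poincaré inequality in the variable $\log r$. Proposition 4 and (10) are unchanged. The bound for the third term of (6), the constant in Lemma 5, and hence $C_1$ and $C_2$, each acquire a factor $|\log\lambda|$. The contraction argument still applies because $|\log\lambda|^2\varepsilon^{\mu/2}\to0$.

## References

[AP] C. Arezzo and F. Pacard, *Blowing up and desingularizing constant scalar curvature Kähler manifolds*, Acta Math. 196 (2006), 179–228.

[AS] C. Arezzo and C. Spotti, *On cscK resolutions of conically singular cscK varieties*, J. Funct. Anal. 271 (2016); arXiv:1507.08144.

[Be] A. O. Benabida, *Asymptotics for resolutions and smoothings of Calabi–Yau conifolds*, arXiv:2503.16702.

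[BJT] S. Boucksom, M. Jonsson and A. Trusiani, *Weighted extremal Kähler metrics on resolutions of singularities*, arXiv:2412.06096.

[BR] O. Biquard and Y. Rollin, *Smoothing singular constant scalar curvature Kähler surfaces and minimal Lagrangians*, Adv. Math. 285 (2015).

[CC] X. Chen and J. Cheng, *On the constant scalar curvature Kähler metrics*, I and II, J. Amer. Math. Soc. 34 (2021).

[Ch] Y.-M. Chan, *Desingularizations of Calabi–Yau 3-folds with a conical singularity*, Q. J. Math. 57 (2006).

[D] S. K. Donaldson, *Calabi–Yau metrics on Kummer surfaces as a model gluing problem*, arXiv:1007.4218.

[J] D. Joyce, *Compact Manifolds with Special Holonomy*, Oxford University Press, 2000.

[K] W. Kaup, *Infinitesimale Transformationsgruppen komplexer Räume*, Math. Ann. 160 (1965), 72–92.

[St] K.-T. Sturm, *Bakry–Émery, Hardy, and spectral gap estimates on manifolds with conical singularities*, arXiv:2405.10734.

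[Sz1] G. Székelyhidi, *An Introduction to Extremal Kähler Metrics*, Graduate Studies in Mathematics 152, American Mathematical Society, 2014.

[Sz2] G. Székelyhidi, *Singular Kähler–Einstein metrics and RCD spaces*, arXiv preprint, 2024.
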